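\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\ex}{{\rm ex}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On graphs without short cycles of length $0$ modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\H{o}ri, Li, Salia, Tompkins, Varga and Zhu proved that an $n$-vertex graph with more than $\frac{19}{12}(n-1)$ edges contains a cycle of length $0\bmod 4$. We show that the same hypothesis forces such a cycle of length at most $n/3+15$ when $n$ is large, and we find the best possible bound exactly. For $t$ edges above the threshold, where $t$ is at most linear in $n$, we determine the best bound up to an additive $O(\log(t+1))$ in terms of the systolic constant of graphs. For planar graphs we determine it up to an additive constant.
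\end{abstract}

\section{Introduction}

An $n$-vertex graph with $n$ edges has a cycle, and each further edge shortens the cycle that can be guaranteed. Bollob\'as and Szemer\'edi~\cite{BS} made this precise: with $n+t$ edges there is a cycle of length $O(\frac{n+t}{t}\log t)$. It is natural to ask the same question about cycles whose length lies in a given residue class. Bollob\'as~\cite{B} proved that a linear number of edges forces a cycle of length $\ell\bmod k$ whenever this class contains an even number, but the exact threshold is known only in special cases.

For cycles of length $0\bmod 4$, Dean, Lesniak and Saito~\cite{DLS} showed that $2n$ edges suffice. Gy\H{o}ri, Li, Salia, Tompkins, Varga and Zhu~\cite{G} proved that the maximum number of edges in an $n$-vertex graph with no such cycle is $\lfloor\frac{19}{12}(n-1)\rfloor$. Chu, Park and Ryu~\cite{CPR} lowered the bound to $\lfloor\frac{3n-1}{2}\rfloor$ for $2$-connected graphs, and Hu and Zhang~\cite{HZ} characterized the extremal graphs for both results. None of these theorems bounds the length of the cycle. Well above the threshold, a bound follows from work on small minors. Non-planar graphs contain cycles of length $0\bmod 4$~\cite{G}, so a theorem of Montgomery~\cite{M}, which sharpens one of Fiorini, Joret, Theis and Wood~\cite{FJTW}, gives such a cycle of length $O_\varepsilon(\log n)$ from $(3+\varepsilon)n$ edges.

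In this paper we bound the length all the way down to the threshold. Let $z(G)$ be the length of a shortest $(0\bmod 4)$-cycle of $G$, with $z(G)=\infty$ if there is none. Let $f(n,m)$ be the maximum of $z(G)$ over all $n$-vertex graphs with at least $m$ edges, and let $f_\cP(n,m)$ be the maximum over the planar ones. The theorem of~\cite{G} says that $f(n,m)$ is finite exactly when $m>\frac{19}{12}(n-1)$. Our main result gives its value at the threshold.

\begin{theorem}\label{ThExact}
If $n$ is sufficiently large and $\frac{19}{12}(n-1)<m\le\frac{19}{12}n$, then
\[
f(n,m)=f_\cP(n,m)=4\left\lceil\frac{13n}{4}\right\rceil-8m.
\]
In particular, for large $n$, every $n$-vertex graph with more than $\lfloor\frac{19}{12}(n-1)\rfloor$ edges contains a $(0\bmod 4)$-cycle of length at most $n/3+15$, and this bound cannot be replaced by anything smaller than $n/3$.
\end{theorem}

For larger $m$ the relevant parameter is
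\[
j=j(n,m)=\left\lceil\frac{12m}{19}\right\rceil-n+1,
\]
so that Theorem~\ref{ThExact} is the case $j=1$. Consider multigraphs of cyclomatic number $j$ with non-negative edge weights in which every cycle has weight at least $1$. Let $\Lambda(j)$ be the least possible total weight. This \emph{systolic constant} is non-decreasing in $j$. Its first values are $1,\frac32,2,\frac94$, and it is known for $j\le 9$~\cite{KWW}. The theorem of Bollob\'as and Szemer\'edi~\cite{BS} and the graphs of large girth of Erd\H{o}s and Sachs~\cite{ES} give
\begin{equation}\label{EqLambda}
\Lambda(j)=\Theta\left(\frac{j}{\log(j+1)}\right).
\end{equation}
Logarithms are binary, and all implied constants are absolute.

\begin{theorem}\label{ThGeneral}
If $m\le\binom n2$ and $1\le j\le n$, then
\[
f(n,m)=\frac{n}{3\Lambda(j)}+O(\log(j+1)).
\]
\end{theorem}

\begin{theorem}\label{ThPlanar}
If $m\le 3n-6$ and $j\ge1$, then
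\[
f_\cP(n,m)=\frac{2n}{3(j+1)}+O(1).
\]
\end{theorem}

These theorems can be restated in terms of the Tur\'an number $\ex$ and the planar Tur\'an number $\ex_\cP$ of the finite family $\cC_L$ of all $(0\bmod 4)$-cycles of length at most $L$.

\begin{corollary}\label{Co}\leavevmode\\
(1) For large $n$, we have $\ex(n,\cC_L)=\lfloor\frac{19}{12}(n-1)\rfloor$ if and only if $L\ge 4\lceil\frac{13n}{4}\rceil-8\lfloor\frac{19}{12}(n-1)\rfloor-8$.\\
(2) If $j\ge1$ and $\frac1{3\Lambda(j+1)}<\alpha<\frac1{3\Lambda(j)}$ are fixed, then $\ex(n,\cC_{\alpha n})=\lfloor\frac{19}{12}(n-1+j)\rfloor$ for large $n$.\\
(3) For $L=L(n)$, we have $\ex(n,\cC_L)=(\frac{19}{12}+o(1))n$ if and only if $L/\log n\to\infty$.\\
(4) For $L\ge4$, we have $\ex_\cP(n,\cC_L)=\frac{19}{12}n+\frac{19}{18}\cdot\frac{n}{L}+O(\frac{n}{L^2}+1)$.
\end{corollary}

Our proofs use the edge bounds of~\cite{G} and~\cite{CPR}. They require $n$ to be very large in Theorem~\ref{ThExact}, and we do not know whether its upper bound holds for every $n$. The upper bounds are proved in Section~\ref{SeUpper}, and the matching constructions are given in Section~\ref{SeExtremal}.

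\section{Some preliminaries}

A graph is \emph{free} if it has no $(0\bmod 4)$-cycle. A \emph{block} is a $2$-connected graph or $K_2$. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. The \emph{rank} $r(G)$ is $v(G)$ minus the number of components, and the \emph{cyclomatic number} is $\nu(G)=e(G)-r(G)$. Set
\[
D(G)=19r(G)-12e(G),\qquad \sigma(G)=13r(G)-8e(G).
\]
Both quantities are additive over the blocks of $G$. For connected graphs, $D$ is the deficit used in~\cite{HZ}. We will use the following known results.

\begin{lemma}\label{LeKnown}\leavevmode\\
(1) \cite{G} The maximum number of edges in a free $n$-vertex graph is $\lfloor\frac{19}{12}(n-1)\rfloor$.\\
(2) \cite{G} A free graph is planar, and it has no three internally-disjoint paths of even length with the same two ends.\\
(3) \cite{CPR} A $2$-connected free $n$-vertex graph has at most $\frac{3n-1}{2}$ edges.\\
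(4) \cite{FJTW} There is a constant $h$ such that every $n$-vertex graph of average degree at least $17$ has a subgraph on at most $h\log n$ vertices with a $K_5$-minor.
\end{lemma}

Let $T(x,y)$ be the $6$-cycle $xacydbx$ together with the chord $ab$. We call $x,y$ its \emph{terminals}. A \emph{switching} at a $2$-cut interchanges the roles of the two cut vertices for one of the components. It preserves the number of edges and the property of being free~\cite[Lemma~10]{G}.

The next statement is what Claims~3--9 and the final count establish in the proof of~\cite[Theorem~1]{G}. Its hypotheses are Claims~1 and~2 of that proof, which are the only places where the induction hypothesis is used. The structure in its conclusion is the last case of Claim~6.

\begin{lemma}[\cite{G}]\label{LeSource}
Let $G$ be a $2$-connected free graph of order $n\ge8$. Suppose that in $G$, and in every graph obtained from it by switchings, each nonempty proper vertex subset $U$ is incident with more than $\frac32|U|$ edges. Then either $e(G)\le\max\{\frac32n-1,n+4\}$, or $G$ consists of
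\begin{itemize}
\item two copies of $T$, with terminal sets $\{x_1,y_1\}$ and $\{x_2,y_2\}$, sharing no non-terminal vertex;
\item vertex-disjoint, possibly trivial, paths from $x_1$ to $x_2$ and from $y_1$ to $y_2$, which avoid the non-terminal vertices of both copies;
\item at most two further edges, each joining the two paths.
\end{itemize}
\end{lemma}

We call a free block with $13$ vertices and $19$ edges a \emph{brick}.

\begin{lemma}\label{LeDeficit}
A brick has $D=0$. Every other free block $B$ has $D(B)\ge e(B)/21$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LeKnown}, we have $D(B)\ge0$ and $D(B)\ge v(B)-13$. If $D(B)=0$, then $12$ divides $v(B)-1$ and $v(B)\le13$, so $B$ is a brick. Otherwise $D(B)\ge\max\{1,v(B)-13\}\ge v(B)/14\ge e(B)/21$.
\end{proof}

\begin{lemma}\label{LeBrick}
Let $u,u'$ be distinct vertices of a brick $B$. Then they are joined by paths of both parities, and their distance is at most $4$. If their distance is $4$, then they are also joined by a path of length $5$.
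\end{lemma}

\begin{proof}
Applying Lemma~\ref{LeKnown}(1) to $B-U$ shows that every nonempty proper set $U$ is incident with at least $\frac{19}{12}|U|$ edges. The same holds after switchings. So $B$ has the structure described in Lemma~\ref{LeSource}. Counting vertices and edges, the two paths have total length $3$ and there are exactly two further edges. Neither of these is $x_1y_1$ or $x_2y_2$, since $B$ has no $4$-cycle.

If the paths are a single vertex $x$ and $y_1pqy_2$, then the further edges are $xp$ and $xq$, and we set $w=x$. Otherwise we may assume that the paths are $x_1x_2$ and $y_1py_2$, so the further edges lie in $\{x_1p,x_2p,x_1y_2,x_2y_1\}$. The pairs $\{x_1p,x_2y_1\}$ and $\{x_2p,x_1y_2\}$ create a $4$-cycle, and $\{x_1y_2,x_2y_1\}$ creates an $8$-cycle. Up to symmetry, there remain $\{x_1p,x_2p\}$, where we set $w=p$, and $\{x_1p,x_1y_2\}$, where we set $w=x_1$. (These three configurations are the constructions A, C and B of~\cite{HZ}.)

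In each case, and for $i=1,2$, there is an $(x_i,y_i)$-path of length $2$ that contains $w$ and whose middle vertex is outside the $i$th copy of $T$. That copy is covered by two $(x_i,y_i)$-paths of length $3$. Hence every vertex of $B$ lies on a $5$-cycle through $w$. So the diameter is at most $4$. Since $B$ is $2$-connected and has an odd cycle, Menger's theorem gives $(u,u')$-paths of both parities.

If $u,u'$ are at distance $4$, then both are at distance $2$ from $w$. A $5$-cycle through $u$ and $w$ contains a $(u,w)$-path of length $3$. This path meets a shortest $(w,u')$-path only in $w$, as otherwise the distance of $u,u'$ would be at most $3$. The union of the two paths has length $5$.
\end{proof}

\begin{lemma}\label{LeDiameter}
Every free block $B$ has diameter at most $\sigma(B)$.
\end{lemma}

\begin{proof}
Set $v=v(B)$. The diameter is at most $\lfloor v/2\rfloor$. For $v\ge17$, Lemma~\ref{LeKnown}(3) gives $\sigma(B)\ge v-9\ge\lfloor v/2\rfloor$. For $v\le16$, Lemma~\ref{LeKnown}(1) gives the following lower bounds.
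\[
\begin{array}{c|ccccccccccccccc}
v&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\sigma(B)\ge&5&2&7&4&9&6&3&8&5&10&7&4&9&6&11
\end{array}
\]
Each edge below the maximum adds $8$ to $\sigma(B)$. So it remains to consider $(v,e(B))=(8,11)$, $(13,19)$ and $(15,22)$. In the first case, two vertices at distance $4$ would lie on an $8$-cycle. The second case is Lemma~\ref{LeBrick}.

In the third case, suppose that $x,y$ are at distance at least $7$. Choose internally-disjoint $(x,y)$-paths $P,Q$ of minimum total length, and let $C=P\cup Q$. Then $|C|\in\{14,15\}$. By minimality, every chord of $C$ joins an internal vertex of $P$ to an internal vertex of $Q$. Two crossing chords would either create a $4$-cycle or give a shorter pair of paths. Thus the $c$ chords divide $C$ into a sequence of cycles $Z_0,\ldots,Z_c$, consecutive ones sharing a chord, with
\[
\sum_{i=0}^c(|Z_i|-2)=|C|-2.
\]
As there is no $4$-cycle, any two consecutive terms add up to at least $4$. Hence $c\le6$ if $|C|=15$, and $c\le5$ if $|C|=14$. In the latter case the remaining vertex has degree at most $2$. Indeed, two of any three neighbors would be at even distance along $C$, contradicting Lemma~\ref{LeKnown}(2). In both cases $e(B)\le21$, a contradiction.
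\end{proof}

Next we cut a graph into bounded pieces while almost preserving its rank. A \emph{$K$-shallow minor} of $G$ is a subgraph of a simple graph obtained from $G$ by contracting disjoint connected subgraphs of radius at most $K$. The proof below combines two standard tools: the star contractions of Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW}, and the counting of neighborhoods of Gajarsk\'y et al.~\cite{Gaj}.

\begin{lemma}\label{LePartition}
For every $\varepsilon>0$ there is $K$ with the following property. If all $K$-shallow minors of $G$ are $16$-degenerate, then $G$ is the edge-disjoint union of subgraphs $G_i$, each on at most $K$ vertices, such that $\sum_i r(G_i)\le r(G)+\varepsilon e(G)$.
\end{lemma}

\begin{proof}
Let $\delta=\varepsilon/6$. We take $K$ larger than $1/\delta$ and all the constants below, which depend only on $\delta$. We may assume that $G$ is connected and that $N:=e(G)\ge K$.

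We first show that for each $\Delta$ there is $k(\Delta)$ such that, provided $K\ge k(\Delta)$, every subgraph $H\subseteq G$ of maximum degree at most $\Delta$ has a partition into connected \emph{clusters} of order at most $k(\Delta)$, with at most $\delta N$ edges between different clusters. Start with singletons. The graph obtained by contracting the current clusters is $16$-degenerate, so it is a union of $32$ star forests. One of them accounts for at least $1/32$ of the edges of $H$ between clusters. Merge the clusters in each of its stars. This raises the maximum order of a cluster from $s$ to at most $s+s^2\Delta$. After a number of rounds depending only on $\delta$, we have the required partition.

Let $\Delta_0=1$ and $\Delta_{i+1}=\lceil2^{19}k(\Delta_i)\Delta_i/\delta\rceil$. For some $i<\lceil2/\delta\rceil$, at most $\delta N$ edges are incident with vertices whose degree lies in $(\Delta_i,\Delta_{i+1}]$. Write $\Delta=\Delta_i$ and $k=k(\Delta)$. Let $X$ be the set of vertices of degree greater than $\Delta_{i+1}$, so that
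\[
2^{18}k\Delta|X|\le\delta N.
\]
Partition the subgraph induced by the vertices of degree at most $\Delta$ into clusters as above. Each cluster $Q$ has a set $N_X(Q)$ of at most $k\Delta$ neighbors in $X$.

We claim that there are at most $2^{17}|X|$ different nonempty sets $N_X(Q)$. Take one cluster for each of them, and build a graph $F$ on $X$ by considering these clusters in turn. If $N_X(Q)$ contains two vertices not yet adjacent in $F$, then join one such pair. The graph $F$ is a $k$-shallow minor of $G$, so it has at most $16|X|$ edges and at most $2^{16}|X|$ nonempty cliques. Each set that did not create an edge is a clique of $F$. This proves the claim.

Let $M=\lceil k\Delta/\delta\rceil$. Group the clusters with the same nonempty set $N_X(Q)$ into batches of $M$ clusters, allowing one smaller batch for each set. Each batch, with its edges to $X$, forms one subgraph $G_i$. So does each cluster with no neighbor in $X$. Each of the remaining edges, of which there are at most $2\delta N+16|X|$, forms a subgraph by itself. All these subgraphs have order at most $Mk+k\Delta$, and
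\[
\sum_i r(G_i)\le v(G)+k\Delta\left(\frac{v(G)}{M}+2^{17}|X|\right)+2\delta N+16|X|\le v(G)+5\delta N\le r(G)+6\delta N.\qedhere
\]
\end{proof}

\begin{lemma}\label{LeLocal}
There is a constant $C_0\ge26$ with the following property. Let $G$ be a graph of order $n\ge2$ such that
\begin{equation}\label{EqLong}
z(G)>C_0\log n,\qquad\text{or}\qquad G\text{ is planar and }z(G)>C_0.
\end{equation}
If $H\subseteq G$ has $J$ edges that lie in no brick of $G$, then
\[
D(H)\ge\frac{J}{21}-19\cdot10^{-5}\,e(H).
\]
\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{LePartition} with $\varepsilon=10^{-5}$. Suppose that some $K$-shallow minor of $G$ is not $16$-degenerate. Then $G$ is not planar. By Lemma~\ref{LeKnown}(4), this minor has a subgraph with at most $h\log n+5$ edges that has a $K_5$-minor. Replace each of these edges by a path of length at most $2K+1$ between the centers of the corresponding contracted subgraphs. We obtain a non-planar subgraph of $G$ with at most $(2K+1)(h\log n+5)$ edges. By Lemma~\ref{LeKnown}(2), this contradicts~\eqref{EqLong} when $C_0$ is large.

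Thus Lemma~\ref{LePartition} applies to $H$. If $C_0\ge K$, then the resulting subgraphs $H_i$ are free. Lemma~\ref{LeDeficit}, applied to their blocks, gives $\sum_iD(H_i)\ge J/21$. Finally, $D(H)\ge\sum_iD(H_i)-19\varepsilon e(H)$.
\end{proof}

\section{Proof of the upper bounds}\label{SeUpper}

Deleting edges does not decrease $z(G)$, so we consider a graph $G$ with $n$ vertices and exactly $m$ edges, where $j=j(n,m)\ge1$. In the following claims we assume that $G$ satisfies~\eqref{EqLong}. In particular, all its subgraphs on at most $26$ vertices are free.

An edge of $G$ is \emph{loose} if it lies in no brick of $G$. A \emph{link} is a brick or a loose edge.

\begin{claim}\label{ClLinks}
Two distinct links share at most one vertex. Consequently the links partition $E(G)$.
\end{claim}

\begin{proof}
Suppose that bricks $B,B'$ share $s\ge2$ vertices. Then $B\cup B'$ is a free block, and by Lemma~\ref{LeKnown}(1),
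\[
D(B\cup B')=12e(B\cap B')-19(s-1)\le0.
\]
By Lemma~\ref{LeDeficit}, $B\cup B'$ is a brick, so $B=B'$. A loose edge cannot have both ends in a brick, since a free graph on $13$ vertices has at most $19$ edges.
\end{proof}

Let $J$ be the number of loose edges, and call their ends \emph{marked}. The \emph{incidence graph} of a set of links is the bipartite graph joining each of these links to its vertices. In the incidence graph of all bricks, let $I_0$ be the union of all paths of length at most $4$ between two distinct marked vertices. A brick is \emph{inner} if it belongs to $I_0$, and \emph{outer} otherwise. Let $b_0$ and $b_1$ be the numbers of inner and outer bricks. Let $G_0$ be the union of the loose edges and the inner bricks.

\begin{claim}\label{ClInner}
$e(G_0)\le96J$ and $D(G_0)\ge J/42$.
\end{claim}

\begin{proof}
Let $H$ be the union of the inner bricks. Their incidence graph contains $I_0$ and has cyclomatic number $12b_0-r(H)=-D(H)/19$. By Lemma~\ref{LeLocal}, it follows that $\nu(I_0)\le19\cdot10^{-5}b_0$.

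In $I_0$, every node other than a marked vertex has degree at least $2$, and every brick is adjacent to a marked vertex. The sum of $d_{I_0}(u)-2$ over all nodes $u$ is at most $2\nu(I_0)$. As there are at most $2J$ marked vertices,
\[
b_0\le\sum_{u\text{ marked}}d_{I_0}(u)\le4J+2\nu(I_0)\le4J+38\cdot10^{-5}b_0.
\]
Hence $b_0\le5J$ and $e(G_0)=J+19b_0\le96J$. Now Lemma~\ref{LeLocal} gives $D(G_0)\ge J/21-1824\cdot10^{-5}J\ge J/42$.
\end{proof}

Choose a spanning tree in each component of $G_0$ and in each outer brick. Let $G'$ be the union of these trees, and set $\nu=\nu(G')$. Since $r(G')=r(G)$, we have
\begin{equation}\label{EqNu}
\nu=r(G_0)+12b_1-r(G).
\end{equation}

\begin{claim}\label{ClNu}
$\nu\ge j$ and $J\le798\nu$.
\end{claim}

\begin{proof}
By~\eqref{EqNu} and Claim~\ref{ClInner},
\[
19\nu=D(G_0)-D(G)\ge\frac{J}{42}+12m-19(n-1).
\]
Both assertions follow, since $\nu$ is an integer and $12m>19(n-1)$.
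\end{proof}

\begin{claim}\label{ClCycle}
If a cycle $Z$ of $G'$ uses edges of exactly $p$ links, then $z(G)\le4p+24$.
\end{claim}

\begin{proof}
By the definition of $G'$, the cycle $Z$ uses an edge of some outer brick $B_0$ and is not contained in $B_0$. So $B_0$ lies on a cycle in the incidence graph of the $p$ links. Let
\[
B_0,x_0,B_1,x_1,\ldots,B_{s-1},x_{s-1},B_0
\]
be a shortest such cycle through $B_0$. By Claim~\ref{ClLinks}, $3\le s\le p$ and consecutive links share exactly one vertex. Non-consecutive links are disjoint, since a common vertex would give a shorter cycle through $B_0$. Therefore any choice of an $(x_{i-1},x_i)$-path in each $B_i$, with subscripts modulo $s$, yields a cycle of $G$.

At least three of the $B_i$ are bricks. This is clear if none is a loose edge. Otherwise the maximal run of consecutive bricks containing $B_0$ joins two distinct marked vertices. As $B_0$ is outer, this run has at least three bricks.

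Fix three of these bricks. In every other link take a shortest path, which has length at most $4$ by Lemma~\ref{LeBrick}. Each of the three bricks offers paths of both parities, and hence two consecutive residues modulo $4$. As in the odd necklace of~\cite{G}, the resulting cycles realize all four residues. Their lengths are at most $4(p-3)+36$.
\end{proof}

\begin{claim}\label{ClBound}
We have
\[
z(G)\le\frac{n/3+O(\nu)}{\Lambda(\nu)}+24.
\]
If $G$ is planar, then $z(G)\le\frac{2n}{3(\nu+1)}+O(1)$.
\end{claim}

\begin{proof}
Obtain $\Gamma$ from $G'$ by repeatedly deleting vertices of degree at most $1$. Then $\nu(\Gamma)=\nu$, and every path of $G'$ with both ends in $\Gamma$ lies in $\Gamma$. So the edges of $\Gamma$ in an outer brick, if there are any, form a tree. Call the brick \emph{plain} if this tree is a path whose internal vertices have degree $2$ in $\Gamma$. Any other outer brick with an edge in $\Gamma$ has two edges of $\Gamma$ at some vertex $u$ with $d_\Gamma(u)\ge3$. The number of these bricks is at most
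\[
\sum_{d_\Gamma(u)\ge3}\frac{d_\Gamma(u)}2\le\frac32\sum_u(d_\Gamma(u)-2)\le3\nu.
\]

Give the path in each plain brick total weight $4$, and give every other edge of $\Gamma$ weight $4$. A cycle of $\Gamma$ that uses $p$ links has weight at least $4p$. By Claim~\ref{ClCycle}, every cycle of $\Gamma$ therefore has weight at least $z(G)-24$.

By~\eqref{EqNu}, $12b_1\le n+\nu$. Together with Claims~\ref{ClInner} and~\ref{ClNu}, this shows that the total weight is
\[
W\le4b_1+48\cdot3\nu+4e(G_0)\le\frac n3+O(\nu).
\]
By the definition of $\Lambda$, some cycle has weight at most $W/\Lambda(\nu)$. If $G$ is planar, then a drawing of $\Gamma$ has $\nu+1$ faces, and the boundary of each contains a cycle. So some cycle has weight at most $2W/(\nu+1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{ThPlanar}]
Either $z(G)\le C_0$, or~\eqref{EqLong} holds and Claims~\ref{ClNu} and~\ref{ClBound} apply.
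\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{ThGeneral}]
Suppose first that $z(G)\le C_0\log n$. If $j\ge\sqrt n$, then this is $O(\log(j+1))$. If $j<\sqrt n$, then $\Lambda(j)\le j$ gives $n/(3\Lambda(j))\ge\sqrt n/3\ge C_0\log n-O(1)$. So we may assume~\eqref{EqLong}, and then $j\le\nu\le m\le4n$.

Let $A$ be a large integer constant. If $\nu\le Aj$, then Claim~\ref{ClBound} and~\eqref{EqLambda} give
\[
z(G)\le\frac{n}{3\Lambda(j)}+O(\log(\nu+1))=\frac{n}{3\Lambda(j)}+O(\log(j+1)).
\]
If $\nu>Aj$, then $z(G)\le O(n)/\Lambda(Aj)+24$, where the implied constant does not depend on $A$. By~\eqref{EqLambda}, $\Lambda(Aj)/\Lambda(j)=\Omega(A/\log A)$ uniformly in $j$. So for a suitable $A$ we get $z(G)\le n/(3\Lambda(j))+24$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{ThExact}]
Set $\ell_0=13n-8m$, so that $n/3\le\ell_0\le n/3+12$. We must show that $z(G)\le4\lceil\ell_0/4\rceil$. We may assume that $z(G)>n/3$, and then~\eqref{EqLong} holds for large $n$.

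A multigraph of cyclomatic number $2$ contains two edge-disjoint cycles or three internally-disjoint paths with the same ends, so $\Lambda(2)\ge3/2$. If $\nu\ge2$, then Claim~\ref{ClBound} gives $z(G)\le2n/9+O(\log n)$, a contradiction. Hence $\nu=1$. By Claims~\ref{ClInner} and~\ref{ClNu}, $G_0$ has a bounded number of edges, and so it is free. By Claim~\ref{ClCycle}, the unique cycle $Z$ of $G'$ uses at least $40$ outer bricks.

Let $B$ be one of them, and let $x$ be a vertex incident with one edge of $Z$ in $B$ and one edge of $Z$ outside $B$. Form $\widetilde G$ from $G$ by moving all edges of $B$ at $x$ to a new vertex $x'$. This turns $Z$ into an $(x,x')$-path and $G'$ into a forest. Thus the components of $G_0$ and the outer bricks are glued together in $\widetilde G$ in a tree-like manner, and the blocks of $\widetilde G$ are the outer bricks and the blocks of $G_0$. All of them are free. Moreover $r(\widetilde G)=r(G)+1\le n$, so $\sigma(\widetilde G)\le\ell_0$.

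Every $(x,x')$-path of $\widetilde G$ gives a cycle of $G$ of the same length. Take a shortest one, of length $\ell$. Let $B_1,\ldots,B_s$ be the blocks it passes through, and let $d_i$ be the length of its segment in $B_i$. It passes through the same blocks as $Z$, so at least $40$ of the $B_i$ are bricks. By Lemma~\ref{LeDiameter}, $d_i\le\sigma(B_i)$ and $\sigma$ is positive on all blocks. Hence
\[
\ell=\sum_id_i\le\sum_i\sigma(B_i)\le\sigma(\widetilde G)\le\ell_0.
\]

Suppose that at least three of the bricks have $d_i=4$. By Lemma~\ref{LeBrick}, we can lengthen the path by $0$, $1$, $2$ or $3$. This gives a cycle of length $4\lceil\ell/4\rceil\le4\lceil\ell_0/4\rceil$.

Otherwise at least $38$ of the bricks have $d_i\le3=\sigma(B_i)-1$, and so $\ell\le\ell_0-38$. Rerouting the path in three bricks, as in Claim~\ref{ClCycle}, gives a $(0\bmod 4)$-cycle of length at most $\ell+36<\ell_0$.
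\end{proof}

\section{Extremal graphs}\label{SeExtremal}

We use the graphs $L_8$ and $L_{13}$ of~\cite{G}. Recall that $T(x,y)$ is the cycle $xacydbx$ with the chord $ab$. Its cycles have lengths $3,5,6$, and its $(x,y)$-paths have lengths $3,4$.

The graph $L_8$ consists of $T(x,y)$, a triangle $xpqx$ with new vertices $p,q$, and the edge $py$. It has $8$ vertices and $11$ edges, and its cycle lengths are $3,5,6,7$. We call $c$ and $q$ its \emph{poles}. They are at distance $3$.

The graph $L_{13}$ consists of disjoint copies $T(x_1,y_1)$ and $T(x_2,y_2)$, a new vertex $w$ adjacent to all four terminals, and the edge $y_1y_2$. It has $13$ vertices and $19$ edges, and its cycle lengths are $3,5,6,7,9,10,11$. Its \emph{poles} are the copies $a_1,a_2$ of $a$. They are at distance $4$.

Both graphs are free, and both can be drawn with their poles on the outer face. The outer cycles are $qxacypq$ and $wx_1a_1c_1y_1y_2c_2a_2x_2w$, respectively.

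\begin{proof}[Proof of the lower bound in Theorem~\ref{ThExact}]
Let $s=7m-11n$ and $t=19n-12m$. Then $0\le t\le18$, and $s\ge3$ for large $n$. Arrange $s$ copies of $L_{13}$ and $t$ copies of $L_8$ in a ring, identifying the second pole of each copy with the first pole of the next. The resulting planar graph has $12s+7t=n$ vertices and $19s+11t=m$ edges. A $(0\bmod 4)$-cycle cannot lie in one copy, so it goes around the ring. Its length is therefore a multiple of $4$ that is at least $4s+3t=13n-8m$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{ThGeneral} and~\ref{ThPlanar}]
Let $\Gamma$ be a connected weighted multigraph with cyclomatic number $j$, at most $3j$ edges and total weight $\lambda$, in which every cycle has weight at least $1$. Set $t=(n/12-3j)/\lambda$. We construct an $n$-vertex graph $G$ with at least $m$ edges and
\begin{equation}\label{EqLower}
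z(G)\ge4t=\frac{n}{3\lambda}-\frac{12j}{\lambda},
\end{equation}
which is planar if $\Gamma$ is. We may assume that $t\ge3$, since otherwise the asserted lower bounds are trivial for the choices of $\Gamma$ below.

Replace each edge of weight $\theta$ by a chain of $\lfloor t\theta\rfloor+1$ copies of $L_{13}$, joined at their poles. The total number of copies is $b\le t\lambda+3j=n/12$. The resulting graph has $12b-j+1\le n$ vertices and $19b$ edges. At one of its vertices attach a free graph of order $n-12b+j$ with the maximum number of edges. By Lemma~\ref{LeKnown}(1), we obtain an $n$-vertex graph $G$ with
\[
19b+\left\lfloor\frac{19}{12}(n-12b+j-1)\right\rfloor=\left\lfloor\frac{19}{12}(n-1+j)\right\rfloor\ge m
\]
edges. Every $(0\bmod 4)$-cycle of $G$ follows a cycle of $\Gamma$, so it passes through at least $t$ copies of $L_{13}$ from pole to pole. This proves~\eqref{EqLower}.

For Theorem~\ref{ThGeneral}, take $\Gamma$ with $\lambda=\Lambda(j)$. We can make it connected by identifying one vertex from each component. We can make it have at most $3j$ edges by deleting vertices of degree $1$ and suppressing vertices of degree $2$. By~\eqref{EqLambda}, $j/\lambda=O(\log(j+1))$. For Theorem~\ref{ThPlanar}, take $j+1$ parallel edges of weight $1/2$, so that $\lambda=(j+1)/2$.
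\end{proof}

\begin{proof}[Proof of Corollary~\ref{Co}]
We have $\ex(n,\cC_L)\ge m$ if and only if $f(n,m)>L$, and similarly for planar graphs. Part~(1) is Theorem~\ref{ThExact} with $m=\lfloor\frac{19}{12}(n-1)\rfloor+1$. For~(2), apply Theorem~\ref{ThGeneral} to $m=\lfloor\frac{19}{12}(n-1+j)\rfloor$ and to $m+1$, whose parameters are $j$ and $j+1$. For~(3), take $j=\lceil\eta n\rceil$ with $\eta>0$ small and fixed. Then Theorem~\ref{ThGeneral} and~\eqref{EqLambda} give $f(n,m)=\Theta(\eta^{-1}\log n)$ for large $n$. Part~(4) is trivial for bounded $L$. For large $L$, Theorem~\ref{ThPlanar} shows that the largest $m$ with $f_\cP(n,m)>L$ has $j(n,m)=\frac{2n}{3(L+O(1))}+O(1)$, and $m=\frac{19}{12}(n+j)+O(1)$.
\end{proof}

\end{document}
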